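\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\hL}{\widehat{L}^+}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\hPsi}{\widehat{\Psi}^*}
\newcommand{\tot}{\mathbin{\widetilde{\otimes}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{e}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf Intertwining Relations for the Vertex Operators\\[1mm]
of $U_{q,p}(\slth)$: A Short Derivation}\\[8mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Konno showed that the type I and II intertwiners of the $H$-Hopf algebroid
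$U_{q,p}(\slth)$ are exchanged with the $L$ operator by the elliptic dynamical
$R$ matrix $R^+_{1n}$. We prove this from the definitions, for every spin and
level. On the evaluation module the half currents are multiples of three
operators which are free of the spectral parameter and obey two monomial
relations. These operators generate a basis in which $L$ is given by
$R^+_{1n}$, so that neither the matrix elements of the currents $E,F$ nor a
gauge transformation need be computed. The only identity we quote is the
three-term relation of Weierstrass.
\end{abstract}

\section{The Algebra $U_{q,p}(\slth)$ and its $L$ Operator}

This section collects the definitions from \cite{Konno98,JKOS2} which enter
the main theorem of \cite{Konno08}, restated below as Theorem \ref{main}.
We keep the conventions of \cite{Konno08}.

\subsection{Elliptic Currents}

Fix $q$ with $0<|q|<1$, together with a value of $\log q$. Let
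$a_m\ (m\neq0)$, $x^\pm(z)$, $h$ and the central element $c$ be the Drinfeld
generators of $U_q(\slth)$. Thus $[h,a_m]=0$ and $[h,x^\pm(z)]=\pm2x^\pm(z)$.
Let $\FF$ be the field of meromorphic functions of $(P,r^*)$ on the domain
$P\in\C$, $|q^{2r^*}|<1$. One obtains $U_{q,p}=U_{q,p}(\slth)$ by adjoining to
$U_q(\slth)$ the field $\FF$ and an invertible element $e^Q$. Both commute
with $U_q(\slth)$, and
\[
e^Qf(P,r^*)=f(P+1,r^*)\,e^Q\qquad(f\in\FF).
\]

Put $r=r^*+c$, $p=q^{2r}$, $(\xi;p)_\infty=\prod_{j\ge0}(1-\xi p^j)$ and
\[
[y]_q=\frac{q^y-q^{-y}}{q-q^{-1}},\qquad
[y]=q^{y^2/r-y}\,
\frac{(q^{2y};p)_\infty(pq^{-2y};p)_\infty}{(p;p)_\infty^2},\qquad
[y]^*=[y]\big|_{r\to r^*}.
\]
We abbreviate the product $[y+y'][y-y']$ to $[y\pm y']$. The function $[y]$ is
odd and satisfies the Weierstrass identity \cite[Ch.~XX]{WW}
\begin{equation}\label{W}
[y_1\pm y_2][y_3\pm y_4]-[y_1\pm y_3][y_2\pm y_4]=[y_1\pm y_4][y_3\pm y_2].
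\end{equation}

\begin{dfn}\label{currents}
With $z=q^{2u}$, the elliptic currents are
\begin{align*}
E(u)&=u^+(z)\,x^+(z)\,e^{2Q}z^{-(P-1)/r^*},\qquad
F(u)=x^-(z)\,u^-(z)\,z^{(P+h-1)/r},\\
K(u)&=\exp\Bigl(\sum_{m>0}\frac{[m]_q\,a_{-m}(q^cz)^m}{[2m]_q[r^*m]_q}\Bigr)
\exp\Bigl(-\sum_{m>0}\frac{[m]_q\,a_mz^{-m}}{[2m]_q[rm]_q}\Bigr)
e^Qz^{-c(2P-1)/4rr^*+h/2r},
\end{align*}
where
\[
u^+(z)=\exp\Bigl(\sum_{m>0}\frac{a_{-m}(q^rz)^m}{[r^*m]_q}\Bigr),\qquad
u^-(z)=\exp\Bigl(-\sum_{m>0}\frac{a_m(q^{-r}z)^{-m}}{[rm]_q}\Bigr).
\]
\end{dfn}

\subsection{The $L$ Operator}

\begin{dfn}\label{half}
The half currents are $K^+(u)=K(u+\frac{r+1}2)$ and
\begin{align*}
E^+(u)&=a^*\oint_{C^*}E(u')
\frac{[u-u'+c/2-P+1]^*[1]^*}{[u-u'+c/2]^*[P-1]^*}
\frac{dz'}{2\pi\sqrt{-1}\,z'},\\
F^+(u)&=a\oint_{C}F(u')
\frac{[u-u'+P+h-1][1]}{[u-u'][P+h-1]}\frac{dz'}{2\pi\sqrt{-1}\,z'},
\end{align*}
with $z'=q^{2u'}$ and contours $C^*:|q^{2r^*+c}z|<|z'|<|q^cz|$ and
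$C:|pz|<|z'|<|z|$. The $L$ operator is the matrix
$\hL(u)=(\hL_{ij}(u))_{i,j=\pm}$ given by
\begin{equation}\label{Gauss}
\hL(u)=\begin{pmatrix}
K^+(u-1)+F^+(u)K^+(u)^{-1}E^+(u)&\ F^+(u)K^+(u)^{-1}\\
K^+(u)^{-1}E^+(u)&K^+(u)^{-1}
\end{pmatrix}.
\end{equation}
\end{dfn}

The constants $a,a^*$ are normalized as in \cite{JKOS2,Konno08}. We need the
normalization only at $c=0$, where it reads $aa^*[1]=q-q^{-1}$.

Identify the indices $\pm$ with $\pm1$. Counting the factors $e^Q$ and
$x^\pm$ in \eqref{Gauss} gives, for $f\in\FF$,
\begin{equation}\label{shift}
f(P,r^*)\hL_{ij}=\hL_{ij}f(P-j,r^*),\qquad
f(P+h,r)\hL_{ij}=\hL_{ij}f(P+h-i,r).
\end{equation}

\section{The Comultiplication}

The $H$-Hopf algebroid structure of $U_{q,p}$ is due to Konno
\cite{Konno08,Konno09}, who adapted the formalism of \cite{EV,KR} to a
non-zero central element. Two of its defining formulas suffice here.

By a module of level $k\in\Z_{\ge0}$ we mean a $U_{q,p}$-module on which $c=k$
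and $h$ is diagonalizable with integer eigenvalues. For two modules $M,M'$, of
possibly different levels, $M\tot M'$ is the quotient of $M\otimes_\C M'$ by
\begin{equation}\label{balance}
f(P,r^*)\xi\tot\eta=\xi\tot f(P+h,r)\eta\qquad(f\in\FF).
\end{equation}

\begin{dfn}
On the entries of the $L$ operator the comultiplication is
\begin{equation}\label{Delta}
\Delta(\hL_{ij}(u))=\sum_{l=\pm}\hL_{il}(u)\tot\hL_{lj}(u).
\end{equation}
\end{dfn}

By \eqref{shift}, each summand respects \eqref{balance} and therefore acts on
$M\tot M'$.

\section{The Evaluation Representation}

In this section we show that the $L$ operator acts on the spin $n/2$ module
by the matrix $R^+_{1n}$. All the computation behind Theorem \ref{main} is
done here.

\subsection{The Module and the $R$ Matrix}

Fix $n\in\Z_{\ge0}$ and $w=q^{2v}$. The letter $\mu$ denotes one of the
weights $-n,-n+2,\dots,n$, and we always write
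\[
N=\frac{n+1}2,\qquad s=\frac{\mu+1}2,\qquad t=u-v,\qquad z_\mu=q^{2(v+s)}.
\]
The evaluation module \cite{JKOS2,Konno08} is $V^{(n)}_w=\bigoplus_\mu V_\mu$,
$V_\mu=\FF\bv_\mu$. Its action is defined by $c=0$, $h\bv_\mu=\mu\bv_\mu$,
$e^Q\bv_\mu=\bv_\mu$ and
\begin{gather}
(q-q^{-1})\,m\,a_m=w^m\bigl((q^m+q^{-m})q^{mh}-q^{2mN}-q^{-2mN}\bigr),
\label{am}\\
x^+(z)|_{V_\mu}=[N+s]_q\,\delta(z_\mu/z)\,S^+,\qquad
x^-(z)|_{V_{\mu+2}}=[N-s]_q\,\delta(z_\mu/z)\,S^-.\label{xpm}
\end{gather}
Here $\delta(z)=\sum_{m\in\Z}z^m$, the maps $S^\pm$ are $\FF$-linear with
$S^\pm\bv_\mu=\bv_{\mu\pm2}$, and vectors with an index outside $[-n,n]$ are
zero. Note that $r=r^*$ on this module.

\begin{dfn}
The matrix $R^+_{1n}(t,P)$ acts on $\C^2\otimes\C^{n+1}$. Its block $(i,j)$
maps the basis vector of weight $\mu$ in $\C^{n+1}$ to $R^\mu_{ij}$ times the
one of weight $\mu+j-i$, where
\begin{equation}\label{R}
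\begin{pmatrix}R^\mu_{++}&R^\mu_{+-}\\[1mm]R^\mu_{-+}&R^\mu_{--}\end{pmatrix}
=\frac{-1}{\varphi_n(t)}
\begin{pmatrix}
\dfrac{[t+s][P+s\pm N]}{[P][P+2s]}&
\dfrac{[t+P+s-1][N-s+1]}{[P+2s-2]}\\[4mm]
\dfrac{[P+s-t][N+s]}{[P]}&[t-s+1]
\end{pmatrix}.
\end{equation}
The scalar factor is $\varphi_n(t)=-q^{-nt/r}[t+N]/\rho^+_{1n}(q^{2t})$, with
$\{\xi\}=\prod_{j\ge0}(q^{4j}\xi;p)_\infty$ and
\[
\rho^+_{1n}(\zeta)=q^{n/2}\,
\frac{\{pq^{3-n}\zeta\}\{pq^{1+n}\zeta\}\{q^{3+n}/\zeta\}\{q^{1-n}/\zeta\}}
{\{pq^{3+n}\zeta\}\{pq^{1-n}\zeta\}\{q^{3-n}/\zeta\}\{q^{1+n}/\zeta\}}.
\]
We put $R^{+*}_{1n}=R^+_{1n}|_{r\to r^*}$.
\end{dfn}

This is the $R$ matrix of \cite[(C.17)]{JKOS2}, with its entries as listed in
\cite[Sect.~3.1]{Konno08}. Up to gauge, these are the fused face weights of
\cite{DJMO}; see also \cite[Sect.~4]{FV}.

All series in this section converge when $|p|$ is small and
$|q|^{-2N}<|q^{2t}|<|q|^{2N}/|p|$. We compute in this region. As usual, the
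currents are defined elsewhere by meromorphic continuation.

We first rewrite $\varphi_n$. For a sequence $(g_m)_{m\ne0}$ let
\[
\langle g_m\rangle=\exp\Bigl(-\sum_{m\neq0}\frac{g_m}{m(1-p^m)}\Bigr),
\qquad\text{and put}\quad
G(t)=\Bigl\langle\frac{q^{-2m(t+N)}+q^{-2m(t-N)}}{1+q^{2m}}\Bigr\rangle .
\]
Expanding the logarithms of the infinite products, we have
\begin{equation}\label{exp}
\langle q^{-2my}\rangle=-(p;p)_\infty^2\,q^{-y^2/r-y}\,[y],\qquad
\Bigl\langle\frac{\xi^m}{1-q^{4m}}\Bigr\rangle=\frac{\{\xi\}}{\{pq^4/\xi\}}.
\end{equation}
The second formula gives
\[
q^{-n/2}\rho^+_{1n}(q^{2t})
=\Bigl\langle q^{-2mt}\,
\frac{(q^{m(1-n)}-q^{m(1+n)})(1-q^{2m})}{1-q^{4m}}\Bigr\rangle
=\frac{\langle q^{-2m(t+N)}\rangle}{G(t)}.
\]
Also $G(t)G(t-1)=\langle q^{-2m(t+N)}\rangle\langle q^{-2m(t-N)}\rangle$.
Hence the first formula in \eqref{exp} gives
\begin{equation}\label{phi}
\varphi_n(t)=\frac{q^{(t^2+t+N^2)/r+t+1/2}}{(p;p)_\infty^2}\,G(t),\qquad
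\varphi_n(t)\varphi_n(t-1)=[t\pm N].
\end{equation}

\subsection{Three Constant Operators}

In \eqref{xpm}, the step up from $V_\mu$ and the step back down are supported
at the same point $z_\mu$. So in the composite of the two steps the factors
$u^+$ and $u^-$ have the same argument and act on the same weight space. Their
product is elementary in terms of theta functions, and it is the only thing we
need to know about them. Put
\[
T=q^{\gamma(h)/r}e^Q,\qquad \gamma(h)=vh+\frac{h^2+1}4-N^2 .
\]

\begin{lem}\label{XYT}
There are operators $X:V_\mu\to V_{\mu+2}$ and $Y:V_{\mu+2}\to V_\mu$,
independent of $u$ and commuting with functions of $r$, such that
\begin{gather}
K^+(u)|_{V_\mu}=\frac{-\varphi_n(t)}{[t-s+1]}\,T,\label{K}\\
E^+(u)|_{V_\mu}=\frac{[P+s+1-t]}{[t-s][P+1]}\,X,\qquad
F^+(u)|_{V_{\mu+2}}=\frac{[t+P+s]}{[t-s][P+2s]}\,Y,\label{EF}\\
TX=XT,\qquad YX|_{V_\mu}=[N\pm s]\,T^2.\label{rel}
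\end{gather}
\end{lem}

\begin{proof}
Let $y=t-s+1=t+\frac{1-\mu}2$. Substitute \eqref{am} and
$1/[rm]_q=-(q-q^{-1})q^{rm}/(1-p^m)$ into $K(u+\frac{r+1}2)$. The two
exponentials combine into a single sum over $m\ne0$, and we get
\[
K^+(u)|_{V_\mu}=\frac{G(t)}{\langle q^{-2my}\rangle}\,
q^{(2u+r+1)\mu/2r}\,e^Q .
\]
By \eqref{exp} and \eqref{phi} this is \eqref{K}, because
$y^2-t^2-t-N^2+(u+\frac12)\mu=\gamma(\mu)$.

For $\mu=n$ the other claims hold with $X=Y=0$, since then $[N-s]=0$. Let
$\mu<n$. In both integrands of Definition \ref{half} the fractional powers of
$z'$ cancel, and the delta function in \eqref{xpm} sets $u'=v+s$. Moving the
kernels to the left, we obtain \eqref{EF} with
\begin{align*}
X&=-a^*[1]\,[N+s]_q\,z_\mu^{-(P+1)/r}\,u^+(z_\mu)\,S^+e^{2Q},\\
Y&=a[1]\,[N-s]_q\,z_\mu^{(P+2s)/r}\,S^-u^-(z_\mu).
\end{align*}
Conjugation by $T$ multiplies $X$ by
$z_\mu^{-1/r}q^{(\gamma(\mu+2)-\gamma(\mu))/r}$. This factor is $1$, since
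$\gamma(\mu+2)-\gamma(\mu)=2(v+s)$.

It remains to find $YX$. By \eqref{am}, the operator
$(q-q^{-1})m\,a_mz_\mu^{-m}$ acts on $V_{\mu+2}$ as the scalar
$b_m=1+q^{2m}-q^{2m(N-s)}-q^{-2m(N+s)}$. Therefore, on $V_{\mu+2}$,
\[
u^-(z_\mu)u^+(z_\mu)=\exp\Bigl(\sum_{m>0}\frac{p^m(b_m+b_{-m})}{m(1-p^m)}\Bigr)
=\frac{\chi(N+s)\chi(N-s)}{\chi(0)\chi(1)},
\]
where $\chi(j)=(pq^{2j};p)_\infty(pq^{-2j};p)_\infty$. The definition of $[j]$
says that
\[
(q^{-1}-q)\,[j]_q\,\chi(j)=\chi(0)\,q^{-j^2/r}\,[j].
\]
We use this for $j=N+s,\ N-s,\ 1$, together with $aa^*[1]=q-q^{-1}$, and find
\[
YX=[N\pm s]\,z_\mu^{\mu/r}\,q^{(1-2N^2-2s^2)/r}\,e^{2Q}
=[N\pm s]\,q^{2\gamma(\mu)/r}e^{2Q}=[N\pm s]\,T^2.\qedhere
\]
\end{proof}

\subsection{The Image of the $L$ Operator}

As in the textbook treatment of $\mathfrak{sl}_2$, we let the raising operator
produce the basis:
\[
\bb_{-n}=q^{-\gamma(-n)P/r}\,\bv_{-n},\qquad
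\bb_{\mu+2}=\frac{X\bb_\mu}{[N+s]}\quad(\mu<n).
\]
For $\mu<n$ the numbers $N+s$ and $N-s$ lie in $\{1,\dots,n\}$, so $[N+s]$ and
$[N-s]$ are non-zero elements of $\FF$. The vector $\bb_{-n}$ is fixed by $T$.
Hence \eqref{rel} yields
\begin{equation}\label{basis}
T\bb_\mu=\bb_\mu,\qquad X\bb_\mu=[N+s]\,\bb_{\mu+2},\qquad
Y\bb_{\mu+2}=[N-s]\,\bb_\mu .
\end{equation}
By the last equation and induction no $\bb_\mu$ vanishes. So the $\bb_\mu$
form an $\FF$-basis of $V^{(n)}_w$.

\begin{prop}\label{LR}
We have $\hL_{ij}(u)\,\bb_\mu=R^\mu_{ij}\,\bb_{\mu+j-i}$ for all $i,j$ and
$\mu$.
\end{prop}

\begin{proof}
Insert \eqref{K}, \eqref{EF} and \eqref{basis} into \eqref{Gauss}, keeping in
mind that $T^{-1}$ replaces $P$ by $P-1$. Three entries of \eqref{R} appear at
once:
\begin{gather*}
\hL_{--}(u)\bb_\mu=-\frac{[t-s+1]}{\varphi_n(t)}\,\bb_\mu,\qquad
\hL_{-+}(u)\bb_\mu=-\frac{[P+s-t][N+s]}{\varphi_n(t)[P]}\,\bb_{\mu+2},\\
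\hL_{+-}(u)\bb_{\mu+2}=-\frac{[t+P+s][N-s]}{\varphi_n(t)[P+2s]}\,\bb_\mu .
\end{gather*}
The fourth entry is $K^+(u-1)+F^+(u)\hL_{-+}(u)$. With
$\varphi_n(t-1)=[t\pm N]/\varphi_n(t)$ we get
\[
\hL_{++}(u)\bb_\mu=
-\frac{[t\pm N][(P+s)\pm s]-[t\pm(P+s)][N\pm s]}
{\varphi_n(t)\,[t-s][P][P+2s]}\,\bb_\mu .
\]
By \eqref{W} the numerator equals $[t\pm s][P+s\pm N]$, which gives
$R^\mu_{++}$.
\end{proof}

The formulas of Proposition \ref{LR} are those stated in
\cite[Theorem 3.1 and Proposition 3.2]{Konno08}. There they are written on the
vectors $\bv_\mu$, and a rescaling of these vectors has to be understood:
by \eqref{K}, $\hL_{--}(u)\bv_\mu$ carries the extra factor
$q^{-\gamma(\mu)/r}$. We claim no novelty for the need to rescale; to our
recollection a change of basis already occurs in \cite[Appendix C]{JKOS2}.
Note also that the basis is essentially unique. If the proposition holds for
the vectors $g_\mu\bb_\mu$, then the entry $(-,-)$ forces each $g_\mu$ to have
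period $1$ in $P$, and the entry $(-,+)$ forces $g_{\mu+2}=g_\mu$. The next
section applies to any of these bases.

\section{Intertwining Relations}

We now derive the relations between the vertex operators and $\hL(u)$. Let
$M,M'$ be any modules of level $k$. The highest weight modules
$\widehat V(\lambda),\widehat V(\nu)$ of \cite{Konno08} are a special case.

\begin{dfn}
Vertex operators of spin $n/2$, of type I and type II respectively, are maps
\[
\hPhi(v):M\to V^{(n)}_w\tot M',\qquad \hPsi(v):M\tot V^{(n)}_w\to M'
\qquad(w=q^{2v})
\]
such that $\hPhi(v)x=\Delta(x)\hPhi(v)$ and $x\hPsi(v)=\hPsi(v)\Delta(x)$ for
all $x\in U_{q,p}$.
\end{dfn}

Since the $\bb_\mu$ form an $\FF$-basis, we may identify
$V^{(n)}_w\tot M'=\C^{n+1}\otimes M'$ and
$M\tot V^{(n)}_w=M\otimes\C^{n+1}$, where $\C^{n+1}=\bigoplus_\mu\C\bb_\mu$.
Superscripts number the tensor factors from the left, the first factor being
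the space $\C^2$ of the matrix $\hL(u)$.

\begin{thm}[{\cite[Theorem 4.2]{Konno08}}]\label{main}
Vertex operators of type I and II obey
\begin{align}
\hPhi(v)\hL(u)&=R^{+(12)}_{1n}(u-v,P+h)\,\hL(u)\,\hPhi(v),\label{I}\\
\hL(u)\hPsi(v)&=\hPsi(v)\,\hL(u)\,R^{+*(13)}_{1n}(u-v,P-h^{(1)}-h^{(3)})
\label{II}
\end{align}
on $\C^2\otimes M$ and on $\C^2\otimes M\otimes\C^{n+1}$, respectively. Here
$P$, $h$ and the entries of $\hL(u)$ act on the factor $M$ or $M'$.
\end{thm}

\begin{proof}
For $f\in\FF$ and a weight $\mu'$ we have
\begin{align*}
f\bb_{\mu'}\tot\hL_{lj}(u)\eta&=\bb_{\mu'}\tot f(P+h,r)\hL_{lj}(u)\eta,\\
\hL_{il}(u)\xi\tot f\bb_{\mu'}&=\hL_{il}(u)f(P-l-\mu',r^*)\xi\tot\bb_{\mu'}.
\end{align*}
The first line is \eqref{balance}. The second follows from \eqref{balance} and
\eqref{shift}, because $f\bb_{\mu'}=f(P+h-\mu',r)\bb_{\mu'}$ at level $0$.
By Proposition \ref{LR}, the terms of \eqref{Delta} applied to
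$\bb_\mu\tot\eta$ and to $\xi\tot\bb_\mu$ are the two left-hand sides, with
$f=R^\mu_{il}$ and $f=R^\mu_{lj}$ respectively. In the second case
$l+\mu'=j+\mu$ is the value of $h^{(1)}+h^{(3)}$. Summing over $l$, we obtain
\[
\Delta(\hL(u))=
\begin{cases}
R^{+(12)}_{1n}(u-v,P+h)\,\hL(u)
&\text{on }\C^2\otimes\C^{n+1}\otimes M',\\[1mm]
\hL(u)\,R^{+*(13)}_{1n}(u-v,P-h^{(1)}-h^{(3)})
&\text{on }\C^2\otimes M\otimes\C^{n+1}.
\end{cases}
\]
Thus \eqref{I} and \eqref{II} are precisely the intertwining conditions for
$x=\hL_{ij}(u)$.
\end{proof}

This proof only rewrites the finite sum \eqref{Delta}. It is therefore
unaffected if the vertex operators are read as generating series, or as maps
into completed modules.

Relations of the form \eqref{I}, \eqref{II} were first obtained for the
quasi-Hopf algebra $\mathcal B_{q,\lambda}(\slth)$, by means of the universal
$R$ matrix and the twistor \cite{JKOS,JKOS2}. For the Hopf algebroid we know of
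no proof other than Konno's \cite{Konno08}, to which later work such as
\cite{Konno17} refers. The last step above, which moves coefficients across
$\tot$, is his. We have only performed it on $\Delta(\hL)$ instead of on the
components of the vertex operators. At $c=0$ it corresponds to Felder's rule
for tensor products \cite[Sect.~1]{FV}.

The simplification concerns the step on which that argument rests, namely the
evaluation of $\hL(u)$, whose result is stated in \cite{Konno08} without the
calculation. To carry it out by direct substitution, one writes the matrix
elements of $E$ and $F$ as infinite products, solves for a rescaling depending
on $P$, $w$ and $\mu$ which turns them into theta functions, and conjugates the
three half currents by it. Here these three steps are replaced by the two
relations \eqref{rel}.

\end{document}
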